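\documentclass{siamltex}

\newtheorem{fact}[theorem]{Fact}

\newcommand{\mwm}{{\rm mwm}}
\newcommand{\mwc}{{\rm mwc}}
\newcommand{\mm}{{\rm mm}}
\newcommand{\merge}{{\rm merge}}
\newcommand{\GD}{G^{\Delta}}
\newcommand{\wD}{w^{\Delta}}
\newcommand{\peel}{{\rm Peel-Layers}}
\newcommand{\mergeall}{{\rm Merge-Layers}}

\begin{document}

\title{A Short Proof of the Decomposition Theorem for Maximum Weight
Bipartite Matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a bipartite graph whose edge weights are positive integers.
The decomposition theorem of Kao, Lam, Sung, and Ting expresses the
maximum weight of a matching of $G$ as the sum of the corresponding
maxima for two lighter graphs. We prove the theorem in full generality
by a single rule: take a matching of each lighter graph and, in every
connected component of their union, keep the one with more edges. The
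rule is verified in two cases of one line each. Because the proof is
constructive, it also simplifies the matching algorithm based on the
theorem, with no loss in running time.
\end{abstract}

\section{Introduction}
Let $G$ be a simple bipartite graph with $n$ nodes, none of them
isolated, in which every edge $uv$ has a positive integer weight
$w(u,v)$. Write $N$ for the maximum and $W$ for the sum of these weights.
A {\it matching} is a set of edges no two of which share a node. We write
$\mwm(G)$ for the largest weight and $\mm(G)$ for the largest size of a
matching of $G$, and we put $k(x,y)=\log x/\log(x^2/y)$.

Kao, Lam, Sung, and Ting \cite{KLST99,KLST01} proved that
$\mwm(G)=\mwm(G_h)+\mwm(\GD_h)$. Here $G_h$ is the part of $G$ above
weight $N-h$, and $\GD_h$ is what remains of $G$ when a minimum weight
cover of $G_h$ is subtracted. Combining this theorem with the cardinality
matching algorithm of Feder and Motwani \cite{FM95}, they found a maximum
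weight matching in $O(\sqrt{n}W/k(n,W/N))$ time.

Their first proof \cite{KLST99} passes through an unweighted ``unfolded''
graph, a construction that Dudeja and Grilnberger \cite{DG26} recently
extended to matroids. Their second proof \cite{KLST01}, which they credit
to a referee's suggestion, is the simplest earlier proof of the full
statement that we know. It applies duality to all three graphs. It then
repairs a minimum weight cover of $G$ by moving weight along an optimal
matching of $G_h$, using complementary slackness, and it shows by
contradiction that the repaired function is still a cover. Huang and
Kavitha \cite{HK17} later obtained a decomposition into $N$ unweighted
problems for general graphs by means of Edmonds' matching polytope and its
dual. Pettie \cite{Pettie12} gave much simpler proofs of the reductions to
$N$ unweighted problems by adapting primal-dual algorithms of Gabow. Das
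and Kapoor \cite{DK14} used the theorem with larger $h$ to save
iterations.

We prove the theorem by exhibiting the matching whose existence it asserts
(Lemma~\ref{lem-merge}). The lemma assumes no optimality, modifies no
cover, and needs no auxiliary graph, complementary slackness, or
induction. Duality enters only once, in the easy direction, and even there
K\H{o}nig's theorem for unweighted graphs is enough. Choosing between two
matchings one component at a time is a classical device, found in Berge
\cite{Berge57} and in the standard proof of the Mendelsohn--Dulmage theorem
\cite{MD58}. Our contribution is the observation that choosing by
cardinality alone proves the decomposition theorem.

We also rederive the time bound of \cite{KLST01}. The lemma replaces the
separate recovery stage of that paper, which solves a further matching
problem on two linked copies of a subgraph of $G$. The all-cavity algorithm
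of \cite{KLST01} is a separate result and is not treated here.

Section~\ref{sec-decomp} proves the decomposition theorem and applies it to
the computation of $\mwm(G)$. Section~\ref{sec-construct} obtains the
matching itself.

\section{The decomposition theorem}\label{sec-decomp}
The theorem and the resulting algorithm for $\mwm(G)$ appear in
\S\ref{sec-statement}. The proof is in \S\ref{sec-proof} and does not
depend on the algorithm.

\subsection{An algorithm for computing mwm($G$)}\label{sec-statement}
A {\it cover} of $G$ assigns a nonnegative integer $C(u)$ to each node $u$
so that $C(u)+C(v)\ge w(u,v)$ on every edge $uv$. Its weight is
$w(C)=\sum_u C(u)$, and $\mwc(G)$ is the least weight of a cover. A cover
of a graph on fewer nodes is extended by zero to the other nodes of $G$.

\begin{fact}[K\H{o}nig \cite{Konig31} for unit weights; Egerv\'ary
\cite{Eger31}]\label{fact-dual}
Every bipartite graph $H$ with positive integer edge weights satisfies
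$\mwm(H)=\mwc(H)$.
\end{fact}

Fix an integer $h\in[1,N]$. The two lighter graphs of \cite{KLST01} are
defined as follows.
\begin{itemize}
\item For each edge $uv$ of $G$, put $w_h(u,v)=w(u,v)-(N-h)$. The graph
$G_h$ consists of the edges on which $w_h$ is positive, weighted by $w_h$.
\item Choose any minimum weight cover $C_h$ of $G_h$. For each edge $uv$ of
$G$, put $\wD(u,v)=w(u,v)-C_h(u)-C_h(v)$. The graph $\GD_h$ consists of the
edges on which $\wD$ is positive, weighted by $\wD$.
\end{itemize}
Every edge $uv$ of $G$ satisfies
\begin{equation}\label{eq-key}
w_h(u,v)\le C_h(u)+C_h(v), \quad\mbox{or equivalently,}\quad
\wD(u,v)\le N-h.
\end{equation}
Indeed, $C_h$ covers the edges of $G_h$, and $w_h\le 0$ on all other edges.

\begin{theorem}[Kao, Lam, Sung, and Ting \cite{KLST01}]\label{thm-decomp}
For every $h$ and every choice of $C_h$,
\[
\mwm(G)=\mwm(G_h)+\mwm(\GD_h).
\]
For $h=1$, this reads $\mwm(G)=\mm(G_1)+\mwm(\GD_1)$.
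\end{theorem}

The proof is given in \S\ref{sec-proof}. The algorithm applies the case
$h=1$ repeatedly, with the following subroutine.

\begin{fact}[see \cite{FM95} and \cite{BM76}]\label{fact-fm}
In a unit-weight bipartite graph with $x$ nodes, none isolated, and $y\ge1$
edges, a maximum cardinality matching can be found in
$O(\sqrt{x}\,y/k(x,y))$ time. A minimum weight cover can then be found in
$O(y)$ further time.
\end{fact}

The procedure below is the recursion of \cite{KLST01} written as a loop. As
in \cite{HK17}, edges are admitted in order of their original weights, so
no heap is required.

\medskip
\noindent{\bf Procedure} \peel$(G)$
\begin{enumerate}
\item Bucket-sort the edges by decreasing weight. Set $D(u)=0$ for all
nodes $u$.
\item For $j=N,N-1,\ldots,1$, perform the following {\it round}.
\begin{enumerate}
\item Scan the edges $uv$ with $w(u,v)\ge j$. Those with
$w(u,v)-D(u)-D(v)=j$ form a unit-weight graph $H_j$.
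\item Find a maximum cardinality matching $A_j$ and a minimum weight cover
of $H_j$. Add this cover to $D$.
\end{enumerate}
\item Return $|A_1|+\cdots+|A_N|$.
\end{enumerate}

\begin{theorem}\label{thm-time}
\peel$(G)$ returns $\mwm(G)$ and runs in $O(\sqrt{n}W/k(n,W/N))$ time.
\end{theorem}

\begin{proof}
Let $R_N=G$. Let $R_{j-1}$ consist of the edges $uv$ on which
$w(u,v)-D(u)-D(v)$ is positive after round $j$, weighted by this quantity.
Assume inductively that the weights of $R_j$ are at most $j$. Since
$D\ge0$, the scan finds every edge of weight $j$ in $R_j$. If there is
none, then $A_j=\emptyset$ and $R_{j-1}=R_j$. Otherwise $H_j=(R_j)_1$ and
$R_{j-1}=(R_j)^{\Delta}_1$, so (\ref{eq-key}) and Theorem~\ref{thm-decomp}
apply to $R_j$. In both cases, the weights of $R_{j-1}$ are at most $j-1$
and
\begin{equation}\label{eq-round}
\mwm(R_j)=|A_j|+\mwm(R_{j-1}).
\end{equation}
As $R_0$ has no edges, summing over $j$ gives $\mwm(G)=\sum_j|A_j|$.

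For the running time, let $m_j$ count the edges of $G$ of weight at least
$j$. Then $1\le m_j\le n^2/4$ and $\sum_j m_j=W$. On $[1,n^2/4]$, the
function
\[
f(y)=\frac{\sqrt{n}\,y}{k(n,y)}=\frac{\sqrt{n}}{\log n}\;y\log\frac{n^2}{y}
\]
is increasing, concave, and $\Omega(y)$. The graph $H_j$ has at most $n$
nodes and at most $m_j$ edges, and $1/k(x,y)=2-\log y/\log x$ is
nondecreasing in $x$. Hence, by Fact~\ref{fact-fm}, round $j$ takes
$O(f(m_j))$ time, including the scan. By concavity,
\[
\sum_{j=1}^N f(m_j)\le N f(W/N)=\sqrt{n}W/k(n,W/N).
\]
Steps 1 and 3 take $O(W)$ time, which this sum absorbs.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-decomp}}\label{sec-proof}
For a set $M$ of edges, $w(M)$, $w_h(M)$, and $\wD(M)$ denote the
respective sums over $M$, and $V(M)$ denotes the set of endpoints of $M$.

The direction $\le$ is immediate. A matching $M$ of $G$ uses each node at
most once, and its edges with $\wD>0$ form a matching of $\GD_h$.
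Therefore,
\[
w(M)\le w(C_h)+\wD(M)\le w(C_h)+\mwm(\GD_h),
\]
and $w(C_h)=\mwm(G_h)$ by Fact~\ref{fact-dual}.

For the direction $\ge$, we combine two matchings $A$ and $B$ as follows.
In each connected component of $A\cup B$, keep the edges of $B$ if they
outnumber those of $A$; otherwise, keep the edges of $A$. The components
are node-disjoint, so the kept edges form a matching, which we call
$\merge(A,B)$. Applying the next lemma to maximum weight matchings of $G_h$
and $\GD_h$ finishes the proof.

\begin{lemma}\label{lem-merge}
Any two matchings $A$ and $B$ of $G$ satisfy
\[
w(\merge(A,B))\ge w_h(A)+\wD(B).
\]
\end{lemma}

\begin{proof}
Both sides are additive over components, so we may assume that $A\cup B$ is
connected. It is then a single common edge, or a path or cycle whose edges
alternate between $A$ and $B$.

{\it Case 1:} $|A|\ge|B|$. The rule keeps $A$, and by (\ref{eq-key}),
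\[
w(A)-w_h(A)\;=\;(N-h)|A|\;\ge\;(N-h)|B|\;\ge\;\wD(B).
\]

{\it Case 2:} $|A|<|B|$. Then $A\cup B$ is a path whose first and last
edges are in $B$, so $V(B)\supseteq V(A)$. The rule keeps $B$, and by
(\ref{eq-key}),
\[
w(B)-\wD(B)\;=\sum_{u\in V(B)}C_h(u)\;\ge\sum_{u\in V(A)}C_h(u)\;\ge\;w_h(A).
\]
In each case, this is the required inequality.
\end{proof}

{\it Remark.} The weighted case of Fact~\ref{fact-dual} need not be
assumed. For $h=1$, the proof above uses only K\H{o}nig's theorem, and the
weighted case then follows by induction on $N$. Namely, the weights of
$\GD_1$ are less than $N$ by (\ref{eq-key}), so $\GD_1$ has a cover $C'$ of
weight $\mwm(\GD_1)$; take $C'=0$ if it has no edges. Then $C_1+C'$ is a
cover of $G$ of weight $\mm(G_1)+\mwm(\GD_1)=\mwm(G)$. No cover is lighter,
as one sees by summing its inequalities over a maximum weight matching.
Thus Theorem~\ref{thm-decomp}, for every $h$, rests on K\H{o}nig's theorem
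alone.

\section{Construct a maximum weight matching}\label{sec-construct}
The matchings $A_1,\ldots,A_N$ computed by \peel$(G)$ already contain the
edges of a maximum weight matching. Lemma~\ref{lem-merge} tells us which
edges to keep.

\medskip
\noindent{\bf Procedure} \mergeall$(A_1,\ldots,A_N)$
\begin{enumerate}
\item Set $M_0=\emptyset$.
\item For $j=1,\ldots,N$, set $M_j=\merge(A_j,M_{j-1})$.
\item Return $M_N$.
\end{enumerate}

\begin{theorem}\label{thm-construct}
\mergeall\ returns a maximum weight matching of $G$ in $O(n+\mwm(G))$ time.
Together with \peel, it takes $O(\sqrt{n}W/k(n,W/N))$ time.
\end{theorem}

\begin{proof}
Let $R_j$ be as in the proof of Theorem~\ref{thm-time}. We show by
induction that $M_j$ is a maximum weight matching of $R_j$; this suffices
because $R_N=G$. The case $j=0$ is trivial. If $H_j$ has no edges, then
$R_j=R_{j-1}$ and $M_j=M_{j-1}$. Otherwise, apply Lemma~\ref{lem-merge} to
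$R_j$ with $h=1$. The weight of $M_j$ in $R_j$ is at least
$|A_j|+\mwm(R_{j-1})$, which equals $\mwm(R_j)$ by (\ref{eq-round}).

We store the current matching as an array of partners and update it in
place. A component of $A_j\cup M_{j-1}$ with no edge of $A_j$ is left
unchanged and need not be visited. In the other components, every edge of
$M_{j-1}$ has an endpoint in $V(A_j)$. These components therefore have at
most $3|A_j|$ edges in all, and they can be traced from $A_j$ and updated
in $O(|A_j|)$ time. The total time is $O(n+N+\sum_j|A_j|)$. Since
$N\le\mwm(G)=\sum_j|A_j|$, this is $O(n+\mwm(G))$. It is in particular
$O(W)$, which is within the bound of Theorem~\ref{thm-time}.
\end{proof}

\end{document}
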